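\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}

\title[Unconditional well-posedness from the $L^4$ estimate]{Unconditional well-posedness of periodic NLS from the $L^4$ Strichartz estimate alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kishimoto's theorem on unconditional local well-posedness of $i\partial_tu+\Delta u=\lambda|u|^{2k}u$ on $\T^d$, for all $d$, $k$ and $\lambda\in\mathbb C$. The only dispersive input is Bourgain's $L^4$ estimate, whose elementary proof is included. The argument also gives the optimal range $s\ge 1/3$ for the cubic equation on $\T^2$.
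\end{abstract}

\maketitle

\section{Introduction}

Let $d,k\ge1$ be integers, $m=2k+1$, $\lambda\in\mathbb C$ and $\T^d=\R^d/2\pi\Z^d$. We consider
\begin{equation}\label{nls}
i\partial_tu+\Delta u=F(u),\qquad F(u)=\lambda|u|^{2k}u,\qquad x\in\T^d .
\end{equation}
The scaling exponent and the threshold for the embedding $H^s\subset L^m$ are
\[
s_c=\frac d2-\frac1k,\qquad s_e=\frac d2-\frac dm .
\]
For $s\ge s_e$, a \emph{solution} on $[0,T]$ is any $u\in C([0,T];H^s)$ that satisfies \eqref{nls} in the sense of distributions. For $s<s_e$ the nonlinearity need not be integrable.

\begin{theorem}\label{main}
Let $s>s_c$ and $s\ge s_e$. If $(d,k)=(3,1)$, assume also that $s>2/3$. Then \eqref{nls} is unconditionally locally well-posed in $H^s(\T^d)$:
\begin{enumerate}
\item[(a)] For each $R>0$ there is $T>0$ such that every datum with $\|u(0)\|_{H^s}<R$ has a solution on $[0,T]$. The map from these data to $C([0,T];H^s)$ is Lipschitz.
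\item[(b)] Two solutions on any interval $[0,T_0]$ with the same initial datum coincide.
\end{enumerate}
\end{theorem}

\subsection*{Previous results}
Kishimoto \cite[Theorem 1.1]{K} proved this conclusion in the following cases, all of which are contained in Theorem \ref{main}:
\begin{equation}\label{Krange}
\begin{cases}
s>s_c\text{ and }s\ge s_e, & \text{if $k\ge2$ or $d\ge4$},\\
s>2/5, & \text{if $(d,k)=(2,1)$},\\
s>7/10, & \text{if $(d,k)=(3,1)$}.
\end{cases}
\end{equation}
He conjectured it for all $s\ge\max(s_c,s_e)$. His proof quotes (a) from the literature. It deduces (b) from an abstract theorem on infinitely iterated normal form reductions \cite{Kabs}, which extends the work of Guo, Kwon and Oh \cite{GKO} on the case $d=k=1$, $s\ge1/6$. Checking the hypotheses of that theorem takes eleven lattice point bounds, the removal of exceptional sets of frequencies, and multilinear estimates in both $\ell^2$ and $\ell^\infty$. We know of no other proof that covers \eqref{Krange}.

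Other methods treat particular nonlinearities. Using the Gross--Pitaevskii hierarchy, Herr and Sohinger \cite{HS} treated the cubic equation with real $\lambda$ on rectangular tori, for $s>7/12$ ($d=2$), $s>4/5$ ($d=3$) and $s>s_c$ ($d\ge4$). The hierarchy also gives uniqueness results at $s=s_c\ge1$ for cubic and quintic equations \cite{CH1,CH2,CSZ}.

Recently Luo and Zheng \cite{LZ} proved uniqueness for $(d,k)=(3,1)$ and $\lambda=\pm1$ at the critical exponent $s=1/2$, with no infinite expansion. They compare a given solution with truncated flows in $H^{-1/2}$. They control these flows by the critical well-posedness theory and the symplectic structure. They control the truncation error by endpoint Strichartz estimates, a modulation decomposition and two contractions, one of them in a Lorentz space. For that equation their result is stronger than ours.

\subsection*{What is new}
We use the same comparison with truncated flows as \cite{LZ}. It is an instance of the classical Alekseev--Gr\"obner formula \cite[\S I.14]{HNW}. Our contribution is to show that, in the whole range of Theorem \ref{main}, both of its inputs follow from the $L^4$ estimate.

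The stability of the flows (Proposition \ref{flow}) comes from the same contraction that proves existence, so no Hamiltonian structure is needed. The main new step is the convergence of the truncation error (Proposition \ref{error}). It is immediate when $H^s\subset L^{m+1}$. Otherwise it follows by applying the $L^4$ estimate on short time intervals. This one computation handles all the low-dimensional cases, for which \cite{K} needs the exceptional sets and the $\ell^\infty$ estimates.

The whole proof, existence included, thus uses one lattice point count and one multilinear estimate. Apart from textbook inequalities, it quotes only the divisor bound for sums of two squares and the standard linear estimate \eqref{lin}.

To our knowledge, Theorem \ref{main} is also new for $(d,k)=(2,1)$ with $1/3\le s\le2/5$, and for $(d,k)=(3,1)$ with $2/3<s\le7/10$ and $\lambda\notin\R$. Together with \cite{LZ}, it settles the subcritical part of Kishimoto's conjecture for real $\lambda$. Section \ref{tori} extends it to irrational tori, as asked in \cite[Remark 1.2(iii)]{K}.

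The techniques of Sections \ref{str} and \ref{secflow} go back to Bourgain \cite{B}. The use of frequency-dependent time intervals is familiar from \cite{BGT,KT}, and the use of negative regularity in uniqueness proofs from \cite{FT}.

\subsection*{Notation}
We assume the hypotheses of Theorem \ref{main} throughout. Put
\[
\nu=\min(d,2),\qquad s_0=\frac d2-\frac{\nu}{2k}.
\]
Then $s>s_0\ge0$, because $s_0=s_c$ for $d\ge2$ and $s_0<s_e$ for $d=1$.

The letter $N$ denotes a dyadic number $1,2,4,\dots$. An \emph{$N$-cube} is an axis-parallel cube $Q$ of side at most $2N$, and $P_Q$ is the projection onto the frequencies in $Q$. We set $\Pi_N=P_{[-N,N]^d}$, $\Pi_\infty=\mathrm{Id}$, $P_1=\Pi_1$, and $P_N=\Pi_N-\Pi_{N/2}$ for $N\ge2$. Bounds for $P_Q$ that hold for all $N$-cubes therefore hold for $P_N$. Implicit constants never depend on $N$ or $Q$.

\section{Reduction to two propositions}

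\begin{proposition}\label{flow}
For each $R>0$ there is $T_R\in(0,1]$ with the following property. For every $N\le\infty$ and every $f$ in $B_N=\{f\in\Pi_NH^s:\|f\|_{H^s}<R\}$, the problem
\begin{equation}\label{gal}
i\partial_tv+\Delta v=\Pi_NF(v),\qquad v(0)=f,
\end{equation}
has a solution $v(t)=S_N(t)f$ in $C([0,T_R];\Pi_NH^s)$. For $f,g\in B_N$ and $0\le t\le T_R$,
\begin{equation}\label{lip}
\|S_N(t)f-S_N(t)g\|_{H^\sigma}\lesssim\|f-g\|_{H^\sigma},\qquad \sigma=\pm s .
\end{equation}
\end{proposition}

\begin{proposition}\label{error}
If $u$ is a solution of \eqref{nls} on $[0,T]$ with $T\le1$, then $F(\Pi_Nu)\to F(u)$ in $L^1([0,T];H^{-s})$ as $N\to\infty$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) is Proposition \ref{flow} with $N=\infty$ and $\sigma=s$.

For (b), take $R$ larger than the $C([0,T_0];H^s)$ norms of both solutions. Let $u$ be either solution and let $T=\min(T_0,T_R)$. For $N<\infty$, equation \eqref{gal} is an ordinary differential equation on the finite-dimensional real vector space $\Pi_NH^s$, with the polynomial vector field $V_N(f)=i\Delta f-i\Pi_NF(f)$. Hence $S_N$ is its flow and is smooth. Let $D$ denote the derivative in $f$. Differentiating $S_N(t+h)f=S_N(t)S_N(h)f$ at $h=0$ gives
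\[
\partial_tS_N(t)f=DS_N(t)(f)\,V_N(f).
\]

Since $F(u)\in C([0,T];L^1)$, the projection $u_N=\Pi_Nu$ is a $C^1$ curve in $B_N$, and
\[
\partial_tu_N=V_N(u_N)+E_N,\qquad E_N=-i\Pi_N\big(F(u)-F(\Pi_Nu)\big).
\]
By the chain rule and the last two displays, for $0\le t'\le t\le T$,
\[
\frac{d}{dt'}\,S_N(t-t')u_N(t')=DS_N(t-t')(u_N(t'))\,E_N(t').
\]
As $B_N$ is open in $\Pi_NH^s$, \eqref{lip} shows that $DS_N(t-t')(u_N(t'))$ is bounded for the $H^{-s}$ norm, uniformly in $N$. Integrating in $t'$, we get
\[
\|\Pi_Nu(t)-S_N(t)\Pi_Nu(0)\|_{H^{-s}}\lesssim\int_0^T\|F(u)-F(\Pi_Nu)\|_{H^{-s}}\,dt' .
\]
The right side tends to $0$ by Proposition \ref{error}. Thus $u(t)=\lim_NS_N(t)\Pi_Nu(0)$ in $H^{-s}$, and the two solutions agree on $[0,T]$. Finitely many repetitions, with the same $R$, cover $[0,T_0]$.
\end{proof}

\section{The Strichartz estimate}\label{str}

We first recall some standard facts. Young's inequality with the Dirichlet kernel gives Bernstein's inequality for $N$-cubes:
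\[
\|P_Qf\|_{L^r}\lesssim N^{d/p-d/r}\|f\|_{L^p},\qquad 1\le p<r\le\infty .
\]
Let $\widetilde u$ be the Fourier transform of $u$ on $\R\times\T^d$, and let $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$. Bourgain's space $X^{\sigma,b}$ has the norm
\[
\|u\|_{X^{\sigma,b}}=\big\|\langle n\rangle^\sigma\langle\tau+|n|^2\rangle^b\,\widetilde u(\tau,n)\big\|_{L^2_\tau\ell^2_n}\simeq\|e^{-it\Delta}u\|_{H^b_tH^\sigma_x}.
\]
Its dual is $X^{-\sigma,-b}$. Sobolev embedding in $t$ gives
\begin{equation}\label{emb}
X^{\sigma,b}\subset (C\cap L^\infty)(\R;H^\sigma)\quad(b>\tfrac12),\qquad X^{0,\frac12-\frac1q}\subset L^q_tL^2_x\quad(2\le q<\infty).
\end{equation}
Fix a smooth bump function $\psi$ supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. Put
\[
\mathcal L_T(f,G)=\psi(t)e^{it\Delta}f-i\psi(t/T)\int_0^te^{i(t-t')\Delta}G(t')\,dt' .
\]
For $0<b'<\frac12<b<1-b'$ and $0<T\le1$,
\begin{equation}\label{lin}
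\|\mathcal L_T(f,G)\|_{X^{\sigma,b}}\le C\|f\|_{H^\sigma}+CT^{1-b-b'}\|G\|_{X^{\sigma,-b'}} .
\end{equation}
This is the scalar inequality $\|\psi(t/T)\int_0^tg\|_{H^b(\R)}\lesssim T^{1-b-b'}\|g\|_{H^{-b'}(\R)}$ of \cite[Lemma 2.1]{GTV}, applied to each spatial Fourier mode.

The next lemma is Bourgain's $L^4$ estimate, together with its immediate consequences.

\begin{lemma}\label{L4}
Let $4\le q<\infty$, $4\le r\le\infty$ and $\e>0$. There is $b'\in(0,\frac12)$ such that, for all $N$-cubes $Q$,
\[
\|P_Qu\|_{L^q_tL^r_x(\R\times\T^d)}\lesssim N^{\gamma(q,r)+\e}\|u\|_{X^{0,b'}},\qquad \gamma(q,r)=\frac d2-\frac dr-\frac\nu q .
\]
\end{lemma}

\begin{proof}
We may assume $u=P_Qu$ and $\e<1$. Let $b>\frac12$. Plancherel and Cauchy--Schwarz give $\|u^2\|_{L^2_{t,x}}^2\lesssim M\|u\|_{X^{0,b}}^4$, where
\[
M=\sup_{\tau,n}\sum_{\substack{n_1,n_2\in Q\\ n_1+n_2=n}}\int_\R\frac{d\tau_1}{\langle\tau_1+|n_1|^2\rangle^{2b}\langle\tau-\tau_1+|n_2|^2\rangle^{2b}}
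\lesssim\sup_\tau\sum_{|\ell|_\infty\le2N}\big\langle\tau+\tfrac12|\ell|^2\big\rangle^{-2b}.
\]
Here we put $\ell=n_1-n_2$ and used $|n_1|^2+|n_2|^2=\frac12|n|^2+\frac12|\ell|^2$.

In the last sum, $|\ell|^2$ takes each integer value $O(N^{d-\nu+\e})$ times. This is clear for $d=1$. For $d\ge2$, fix $d-2$ coordinates of $\ell$ and use the divisor bound: an integer of size $O(N^2)$ is a sum of two squares in $O(N^\e)$ ways. Since $2b>1$, we get $M\lesssim N^{d-\nu+\e}$. Hence
\begin{equation}\label{bbig}
\|u\|_{L^q_tL^r_x}\lesssim N^{\gamma(q,r)+\e}\|u\|_{X^{0,b}}\qquad\text{for every }b>\tfrac12
\end{equation}
when $q=r=4$. Bernstein's inequality extends \eqref{bbig} to $q=4$ and all $r\ge4$. Together with \eqref{emb}, it also gives \eqref{bbig} for $q=\infty$. H\"older's inequality in $t$ then gives all $q\ge4$.

Bernstein's inequality and \eqref{emb} also show that
\[
\|u\|_{L^q_tL^r_x}\lesssim N^{\gamma(q,r)+\nu/q}\|u\|_{X^{0,\frac12-\frac1q}} .
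\]
Interpolate this bound, with weight $\e$, against \eqref{bbig}. The result has exponent at most $\gamma(q,r)+2\e$, and $b'=(1-\e)b+\e(\frac12-\frac1q)$. For $b$ close to $\frac12$ we have $b'<\frac12$.
\end{proof}

\section{Proof of Proposition \ref{flow}}\label{secflow}

\begin{lemma}\label{multi}
There is $b'\in(0,\frac12)$ such that, for Schwartz functions on $\R\times\T^d$,
\[
\Big|\iint u_0u_1\cdots u_m\,dx\,dt\Big|\lesssim\|u_0\|_{X^{-s,b'}}\prod_{j=1}^m\|u_j\|_{X^{s,b'}} .
\]
The same holds if any of the factors on the left are conjugated.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{half}
\|u_0u_1\cdots u_k\|_{L^2_{t,x}}\lesssim\|u_0\|_{X^{0,b'}}\prod_{j=1}^k\|u_j\|_{X^{s,b'}} .
\end{equation}
Suppose that $u_j=P_{N_j}u_j$ for $1\le j\le k$, where by symmetry $N_1$ is the largest $N_j$. Partition $\Z^d$ into cubes $Q$ of side $N_1$. The functions $(P_Qu_0)u_1\cdots u_k$ have boundedly overlapping spatial Fourier supports, and $\sum_Q\|P_Qu_0\|_{X^{0,b'}}^2=\|u_0\|_{X^{0,b'}}^2$. So we may assume $u_0=P_Qu_0$.

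Let $q=2k+2$ and $\eta=\frac{\nu}{2k(k+1)}$. Then
\[
2\gamma(q,4)=s_0-(k-1)\eta,\qquad \gamma(q,\infty)=s_0+\eta .
\]
Put $u_0,u_1$ in $L^q_tL^4_x$ and the other $k-1$ factors in $L^q_tL^\infty_x$. H\"older's inequality and Lemma \ref{L4} give
\[
\|u_0u_1\cdots u_k\|_{L^2_{t,x}}\lesssim\|u_0\|_{X^{0,b'}}\prod_{j=1}^k\Big(\frac{N_j}{N_1}\Big)^{\eta}N_j^{s_0+2\e}\|u_j\|_{X^{0,b'}} .
\]
Choose $2\e<s-s_0$ and sum over the $N_j$ to obtain \eqref{half}.

Now write the integral in the lemma on the Fourier side. Replacing each $\widetilde u_j$ by $|\widetilde u_j|$ preserves the norms and does not decrease the left side, so we may assume $\widetilde u_j\ge0$. The frequencies satisfy $n_0=\pm n_1\pm\dots\pm n_m$. Since $s>0$, this gives
\[
1\lesssim\sum_{j=1}^m\langle n_0\rangle^{-s}\langle n_j\rangle^s .
\]
The integral is therefore bounded by a constant times the sum of $m$ similar integrals. In the $j$th one, $u_0$ is replaced by $\langle\nabla\rangle^{-s}u_0$ and $u_j$ by $\langle\nabla\rangle^su_j$. Split its $2k+2$ factors into two groups of $k+1$, each containing one of these two functions. Apply Cauchy--Schwarz, and then apply \eqref{half} to each group. Conjugations do not affect the left side of \eqref{half}.
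\end{proof}

\begin{proof}[Proof of Proposition \ref{flow}]
Take $b'$ from Lemma \ref{multi} and fix $b\in(\frac12,1-b')$. The difference $F(v)-F(w)$ is $\lambda$ times a sum of $m$ products. Each has one factor $v-w$ or $\overline{v-w}$, and $2k$ factors from $v,w,\bar v,\bar w$. By duality, Lemma \ref{multi} gives
\begin{equation}\label{diff}
\|F(v)-F(w)\|_{X^{\sigma,-b'}}\lesssim\big(\|v\|_{X^{s,b}}+\|w\|_{X^{s,b}}\big)^{2k}\|v-w\|_{X^{\sigma,b}},\qquad\sigma=\pm s .
\end{equation}
For $\sigma=s$ the role of $u_0$ is played by the test function, and for $\sigma=-s$ by $v-w$. The estimate extends to all $v,w\in X^{s,b}$ by density, since $X^{s,b}\subset L^\infty_tL^m_x$.

The projection $\Pi_N$ does not increase any of these norms. Choose $T=T_R$ so that $T^{1-b-b'}R^{2k}$ is small. By \eqref{lin} and \eqref{diff}, for every $N\le\infty$ and $f\in B_N$, the map $v\mapsto\mathcal L_T(f,\Pi_NF(v))$ is a contraction of the closed ball of radius $2CR$ in $X^{s,b}$. Its fixed point solves \eqref{gal} on $[0,T]$. If $v,w$ are the fixed points for $f,g$, the same two estimates give
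\[
\|v-w\|_{X^{\sigma,b}}\le C\|f-g\|_{H^\sigma}+\tfrac12\|v-w\|_{X^{\sigma,b}},\qquad\sigma=\pm s .
\]
With \eqref{emb}, this proves \eqref{lip}.
\end{proof}

\section{Proof of Proposition \ref{error}}

Time norms are taken over $[0,T]$ unless indicated, and constants may depend on $u$. Put $\delta=\frac d2-s$. The conditions $s\ge s_e$ and $s>s_c$ say that $m\delta\le d$ and $k\delta<1$.

If $(m+1)\delta\le d$, then $H^s\subset L^{m+1}$. So $F$ maps $H^s$ into $L^{(m+1)/m}\subset H^{-s}$ and is Lipschitz on bounded sets. The proposition follows by dominated convergence.

We may therefore assume that
\[
\frac d{m+1}<\delta\le\frac dm .
\]
Since $k\delta<1$, this forces $d<2+\frac2k$. Thus $d\le2$ or $(d,k)=(3,1)$.

\subsection*{Step 1: what is needed}
Set
\[
q=\max(m,4),\qquad r=\frac{md}{d-\delta}>m+1\ge4 .
\]
The Sobolev embedding $H^s\subset L^{d/\delta}$ has the dual form $L^{r/m}\subset H^{-s}$. By H\"older's inequality, $F$ is therefore continuous from $L^q_tL^r_x$ to $L^1_tH^{-s}_x$. So it suffices to show that $\Pi_Nu\to u$ in $L^q_tL^r_x$, and this will follow from
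\begin{equation}\label{goal}
\|P_Nu\|_{L^q_tL^r_x}\lesssim N^{-c}\qquad\text{for some }c>0 .
\end{equation}

\subsection*{Step 2: the Strichartz estimate on short intervals}
Let $0<h\le1$, and let $I\subset[0,T]$ be an interval of length at most $h$ with left endpoint $t_0$. After translating $t_0$ to $0$, Duhamel's formula says that $P_Nu$ equals $\mathcal L_1(P_Nu(t_0),\mathbf 1_IP_NF(u))$ on $I$. The dual of Lemma \ref{L4} for the exponents $(4,4)$ is
\[
\|P_NG\|_{X^{0,-b'}}\lesssim N^{\frac{d-\nu}4+\e}\|G\|_{L^{4/3}_{t,x}} .
\]
Apply Lemma \ref{L4}, then \eqref{lin}, and then this bound with $G=\mathbf 1_IP_NF(u)$. Since $\|P_Nu(t_0)\|_{L^2}\lesssim N^{-s}$, we get
\[
\|P_Nu\|_{L^q(I;L^r)}\lesssim N^{\gamma(q,r)+2\e}\Big(N^{-s}+N^{\frac{d-\nu}4}\|P_NF(u)\|_{L^{4/3}(I;L^{4/3})}\Big).
\]
By H\"older's inequality, the last norm is at most $h^{\frac34-\frac1q}\|P_NF(u)\|_{L^q(I;L^{4/3})}$. Partition $[0,T]$ into at most $2/h$ such intervals and sum the $q$th powers. This gives, uniformly in $h$,
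\begin{equation}\label{short}
\|P_Nu\|_{L^q_tL^r_x}\lesssim N^{\gamma(q,r)+2\e}\,h^{-\frac1q}\Big(N^{-s}+h^{\frac34}N^{\frac{d-\nu}4}\|P_NF(u)\|_{L^q_tL^{4/3}_x}\Big).
\end{equation}

\subsection*{Step 3: the choice of $h$}
As $H^s\subset L^{d/\delta}$, we have $F(u)\in L^\infty_tL^p_x$ with $p=\frac d{m\delta}\in[1,\frac43)$. Bernstein's inequality gives
\[
\|P_NF(u)\|_{L^q_tL^{4/3}_x}\lesssim N^{m\delta-\frac{3d}4}.
\]
Take $h=N^{-(8k\delta-\nu)/3}$, which is at most $1$ because $8k\delta>2d$. Both terms in the bracket in \eqref{short} are then $O(N^{-s})$. Hence $\|P_Nu\|_{L^q_tL^r_x}\lesssim N^{\alpha+2\e}$, where
\[
\alpha=\gamma(q,r)+\frac{8k\delta-\nu}{3q}-s=\frac{(m+1)\delta-d}{m}-\frac{4(\nu-2k\delta)}{3q}.
\]
Since $\e$ is arbitrary, \eqref{goal} holds whenever $\alpha<0$.

\begin{itemize}
\item If $k\ge2$, then $q=m$ and $\nu=d$. From $m\delta\le d$ we get $(m+1)\delta-d\le\delta\le d-2k\delta$. Therefore $\alpha\le\frac\delta m-\frac{4\delta}{3m}<0$.
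\item If $k=1$, then $q=4$ and $\alpha=\frac13(6\delta-d-\nu)$. This is negative for $s>\frac16,\frac13,\frac23$ when $d=1,2,3$, respectively.
\end{itemize}
This completes the proof in the whole of Kishimoto's range \eqref{Krange}.

\subsection*{Step 4: two further endpoints}
The only cases of Theorem \ref{main} that remain are $k=1$, $d\le2$, $s=d/6$. Here $q=4$, $r=9/2$ and $\alpha=0$. We use \eqref{short} twice.

First, \eqref{short} also holds with $r$ replaced by $4$, which lowers $\gamma$ by $d/36$. With $h$ as in Step 3, it gives $\|P_Nu\|_{L^4_{t,x}}\lesssim N^{-d/36+2\e}$. So $u\in L^4_{t,x}$, and
\[
F(u)\in L^\infty_tL^1_x\cap L^{4/3}_{t,x}\subset L^4_tL^{12/11}_x .
\]
Bernstein's inequality now gives the better bound $\|P_NF(u)\|_{L^4_tL^{4/3}_x}\lesssim N^{d/6}$. Using this in \eqref{short} with $r=9/2$ and $h=N^{-4d/9}$, we obtain
\[
\|P_Nu\|_{L^4_tL^{9/2}_x}\lesssim N^{\frac d{36}+\frac d9-\frac d6+2\e}=N^{-\frac d{36}+2\e}.
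\]
This is \eqref{goal}. Proposition \ref{error} and Theorem \ref{main} are proved. \qed

\section{Irrational tori}\label{tori}

This section is not used in the proof of Theorem \ref{main}.

\begin{corollary}
Theorem \ref{main} holds with $\Delta$ replaced by $\Delta_\theta=\sum_j\theta_j\partial_{x_j}^2$, for any $\theta_1,\dots,\theta_d>0$. Equivalently, it holds on every rectangular torus.
\end{corollary}

\begin{proof}
For $d=1$, rescale time. For $d\ge2$, define $X^{\sigma,b}$ using $\Delta_\theta$. The form of the symbol was used only to prove \eqref{bbig} for $q=r=4$, and we may take $b\le1$ there. Bourgain and Demeter \cite{BD} (see also \cite{KV}) proved that
\[
\|e^{it\Delta_\theta}\Pi_Nf\|_{L^4([0,1]\times\T^d)}\lesssim N^{\frac{d-2}4+\e}\|f\|_{L^2}\qquad(d\ge2).
\]
By Galilean and time translation invariance, the same holds for every $N$-cube and every interval $[j,j+1]$, $j\in\Z$. Write $\psi(t-j)u=\int e^{it\tau}e^{it\Delta_\theta}f_\tau\,d\tau$. The Minkowski and Cauchy--Schwarz inequalities give
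\[
\|P_Qu\|_{L^4([j,j+1]\times\T^d)}\lesssim N^{\frac{d-2}4+\e}\|\psi(t-j)u\|_{X^{0,b}}\qquad(b>\tfrac12).
\]
Finally, $\sum_j\|\psi(t-j)u\|_{X^{0,b}}^2\lesssim\|u\|_{X^{0,b}}^2$. This is clear for $b=0$ and $b=1$, and follows for $0<b<1$ by interpolation. Summing over $j$ gives \eqref{bbig} for $q=r=4$.
\end{proof}

\end{document}
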